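\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\sA}{{\mathcal A}}
\newcommand{\sC}{{\mathcal C}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sN}{{\mathcal N}}
\newcommand{\sT}{{\mathcal T}}
\newcommand{\sV}{{\mathcal V}}
\newcommand{\sY}{{\mathcal Y}}
\newcommand{\sZ}{{\mathcal Z}}
\newcommand{\fM}{{\mathfrak M}}
\newcommand{\hol}{{\mathcal O}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\dd}{\overline{d}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ext}{Ext}

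\title[Moduli of hypersurfaces in Abelian varieties]{Moduli of Ample Hypersurfaces in Abelian Varieties: a Short Proof and a Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, by a short argument, the irreducible component and the connected component of the moduli space which contain the smooth ample hypersurfaces of type $(d_1,\dots,d_{n+1})$ in Abelian varieties. Catanese and Lee stated that the two coincide, and consist of the hypersurfaces and the iterated univariate coverings of normal type. These varieties do form the irreducible component, but it is a connected component only if $d_1=1$. In general one must also twist the coverings by line bundles of degree zero.

We deduce the corresponding results for the K\"ahler--Teichm\"uller space, including the uniqueness criteria for $d_1=1$.
\end{abstract}

\maketitle

\section{Introduction}

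Kodaira and Spencer showed that a small deformation of a smooth ample hypersurface of dimension $n\geq2$ in an Abelian variety is again such a hypersurface \cite[Theorem 14.4]{KS}. For deformations in the large, the Albanese map may acquire degree greater than one. The case where topology prevents this belongs to the theory of Inoue type varieties of Bauer and Catanese \cite{BC}. In general, Catanese and Lee \cite{CL1} identified the canonically polarized limits of hypersurfaces as the iterated univariate coverings of normal type.

Building on this, the main theorem of \cite{CL2} asserts that the hypersurfaces and coverings of a given polarization type $\dd=(d_1,\dots,d_{n+1})$, $d_i\mid d_{i+1}$, form an irreducible connected component of the moduli space and of the K\"ahler--Teichm\"uller space. For $d_1=1$ it also gives conditions under which there is no other component.

\emph{That theorem is false whenever $d_1>1$, so we cannot prove it as stated.} The locus in question is not open, and the connected component containing it is reducible. We give a simpler proof of the remaining assertions, and we find the correct connected component.

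We work over $\CC$, with $n\geq 2$. Numerical equivalence is written $\equiv$, and pull-backs of line bundles are often left implicit. A \emph{univariate covering} of degree $h$ of a scheme $V$, in a line bundle $L$, is the divisor defined in the total space of $L$ by an equation
$$w^h+c_1w^{h-1}+\dots+c_h=0,\qquad c_i\in H^0(V,L^i).$$

\begin{defin}\label{tower}
Let $A$ be an Abelian variety of dimension $n+1$. An \emph{iterated univariate covering of numerically normal type}, briefly a \emph{tower}, is a sequence of integral schemes
$$Y=X_k\to X_{k-1}\to\dots\to X_0=X\subset A,\qquad k\geq0,$$
where $X$ is an ample divisor and $X_{j+1}\to X_j$ is a univariate covering of degree $h_j\geq2$ in a line bundle $L_j\in\Pic(A)$ satisfying
$$L_j\equiv m_jX,\qquad m_j:=h_0\cdots h_{j-1},\quad m_0:=1.$$
We put $m=m_k$. The \emph{type} of the tower is the type of the polarization $mX$. The tower is of \emph{normal type} if $L_j\cong\hol_A(m_jX)$ for all $j$.
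\end{defin}

Thus the towers of normal type are the hypersurfaces ($k=0$) together with the coverings considered in \cite{CL1,CL2}.

By a \emph{canonical model} we mean a projective variety with ample canonical divisor which is smooth if $n\geq3$, and has at most rational double points if $n=2$. Let $\fM$ be their moduli space \cite{Gi,Vi}. Let $\sC_{\dd}\subset\fM$ be the set of towers of type $\dd$, and $\sN_{\dd}\subset\sC_{\dd}$ the set of those of normal type.

\begin{thm}\label{main}
Let $X$ be a smooth hypersurface of type $\dd$, and let $\sT$ be its K\"ahler--Teichm\"uller space.
\begin{enumerate}
\item $\sN_{\dd}$ is an irreducible component of $\fM$.
\item $\sC_{\dd}$ is the connected component of $\fM$ containing $\sN_{\dd}$.
\item $\sC_{\dd}=\sN_{\dd}$ if and only if $d_1=1$.
\item The irreducible component of $\sT$ through $X$ parametrizes exactly the members of $\sN_{\dd}$, and the connected component exactly the members of $\sC_{\dd}$. For $n=2$ one takes their minimal resolutions.
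\item Let $d_1=1$ and $Y\in\sT$. Assume that $n=2$, or that $K_Y^n=(n+1)!\,d_1\cdots d_{n+1}$, or that $p_g(Y)=d_1\cdots d_{n+1}+n$. Then, up to a change of marking, $Y$ lies on the irreducible component through $X$.
\end{enumerate}
\end{thm}

Here $\sT$ is the space of K\"ahler complex structures on the oriented manifold underlying $X$, modulo diffeomorphisms isotopic to the identity (see \cite{Ca}). A change of marking is the action of an orientation preserving diffeomorphism. For $d_1=1$ we recover the whole of \cite[Theorem 1.1]{CL2}, with uniqueness and irreducibility in $\sT$ understood up to change of marking. Remark \ref{marking} shows that this proviso is necessary.

The proof in \cite{CL2} has three parts: a normal sheaf computation for openness, the structure theorem of \cite{CL1} for closedness, and a case analysis with the index theorem for $d_1=1$. We use none of these results. Openness and closedness come from a single induction (Theorem \ref{family}), valid for all $n\geq2$. The case $d_1=1$ takes one intersection number and one dimension count.

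Several ideas are borrowed. The blow-ups in Lemma \ref{blowup} and the equations \eqref{smoothing} are those of \cite{CL1}. Here a degree count and the ascending chain condition replace the local study of branches made there, and no normality of the image has to be proved beforehand. The use of Tschirnhausen transformations is close to the approximate roots of Abhyankar and Moh \cite{AbM}. In Theorem \ref{d1}, the intersection number argument follows \cite{BC,CL2} (the latter credits Alexeev for its general form), and the argument by translations follows Ein and Lazarsfeld \cite{EL}.

\section{K\"ahler manifolds homeomorphic to a hypersurface}

Let $X$ be a smooth hypersurface of type $\dd$, and put $\delta=d_1\cdots d_{n+1}$. Then $K_X^n=(n+1)!\,\delta$, $\chi(\omega_X)=\delta$ and $p_g(X)=\delta+n$. In this section $Y$ is a compact K\"ahler manifold with an orientation preserving homeomorphism to $X$. We let $a:Y\to A$ be its Albanese map, and $W=a(Y)$.

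\begin{prop}\label{prel}
The map $a$ is $n$-connected, $a_*[Y]$ is an ample divisor of type $\dd$, and $Y$ is projective of general type. If $n\geq3$, then $a$ is finite and $K_Y$ is ample.
\end{prop}

\begin{proof}
By Lefschetz' theorem, the inclusion of $X$ in its Abelian variety is $n$-connected. A map to a torus is determined up to homotopy by its effect on $H_1$, so $a$ is homotopic to this inclusion once the two real tori are identified. Hence $a_*[Y]$ is dual to a nondegenerate class with elementary divisors $\dd$. Being an effective divisor, it is ample.

A subvariety of an Abelian variety with finite stabilizer is of general type \cite[Theorem 10.9]{Ue}. So $W$, and therefore $Y$, is of general type. Being K\"ahler and Moishezon, $Y$ is projective \cite{Mo}.

If $n\geq3$, then $a$ is injective on $H_2$ and contracts no curve. Thus $a$ is finite and $Y$ contains no rational curve. Write $K_Y\sim_{\QQ}H+E$ with $H$ ample and $E$ effective. For small rational $\epsilon>0$ the pair $(Y,\epsilon E)$ is klt. In the absence of rational curves, $K_Y+\epsilon E$ is nef by the cone theorem \cite[Theorem 3.7]{KM}. Adding $\epsilon H$, we see that $K_Y$ is ample.
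\end{proof}

\begin{thm}\label{d1}
Let $d_1=1$, and assume that $n=2$, or $K_Y^n=K_X^n$, or $p_g(Y)=p_g(X)$. Then $a$ induces an isomorphism of the canonical model $Y'$ of $Y$ with $W$. Moreover $Y=Y'$ if $n\geq3$, and $Y$ is the minimal resolution of $Y'$ if $n=2$.
\end{thm}

\begin{proof}
The map $a:Y\to W$ is birational, because $a_*[Y]$ is indivisible. It contracts all rational curves, so it factors through $Y'$. For $n\geq3$ we have $Y=Y'$ by Proposition \ref{prel}.

Assume that $K_Y^n=K_X^n=W^{n+1}$. This always holds for $n=2$, where $K^2$ is determined by the Euler number and the signature. Since $\omega_W=\hol_W(W)$, we can write $K_{Y'}=a^*W-C$, where the nonexceptional part of $C$ is the conductor divisor. As $-C$ is relatively nef over $W$ and its nonexceptional part is antieffective, $C$ is effective by the negativity lemma \cite[Lemma 3.39]{KM}. Therefore
$$0\geq W^{n+1}-K_{Y'}^n=C\cdot\sum_{i=0}^{n-1}(a^*W)^iK_{Y'}^{n-1-i}\geq C\cdot K_{Y'}^{n-1}\geq0 .$$
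So $C=0$ and $K_{Y'}^n=K_Y^n$; for $n=2$ the latter says that $Y$ is minimal. Now $a^*W=K_{Y'}$ is ample, so $Y'\to W$ is the normalization. Its conductor divisor is zero, so the hypersurface $W$ is normal and $Y'=W$.

Assume finally that $n\geq3$ and $p_g(Y)=p_g(X)$. Then $Y$ is the normalization of $W$, and $a_*\omega_Y=\mathfrak c\,\omega_W$, where $\mathfrak c$ is the conductor ideal. Since $a$ is $n$-connected, Hodge theory with unitary coefficients gives
$$H^i(Y,P)=H^i(A,P)\qquad\text{for } i<n,\ P\in\Pic^0(A).$$
For $P=\hol_A$, together with the assumption on $p_g$, this yields $\chi(\omega_Y)=\chi(\omega_X)=\delta$. For $P\neq\hol_A$ it then yields, by Serre duality,
$$h^0(W,\mathfrak c\,\omega_W\otimes P)=\chi(\omega_Y\otimes P)=\delta .$$
But $H^0(W,\omega_W\otimes P)=H^0(A,P(W))$ also has dimension $\delta$. So every divisor in $|P(W)|$ contains the nonnormal locus of $W$. A general translate of $W$ is such a divisor and misses any given point. Hence this locus is empty.
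\end{proof}

\section{Iterated univariate coverings of numerically normal type}

Let $a:Y\to A$ be a tower, and let $w_j$ be the tautological section of $L_j$ on $X_{j+1}$. An integer $i$ with $0\leq i<m$ has a unique expansion $i=\sum e_jm_j$ with $0\leq e_j<h_j$. Put $w^{(i)}=\prod w_j^{e_j}$ and $M_i=\bigotimes L_j^{e_j}\equiv iX$. These monomials give a decomposition
\begin{equation}\label{split}
a_*\hol_Y=\bigoplus_{i=0}^{m-1}M_i^{-1}|_X .
\end{equation}
Likewise, the direct image of $\hol_Y$ on $X_j$ is the sum of the $M_i^{-1}$ with $m_j\mid i$. By adjunction, $K_Y\equiv a^*(mX)$. If $Y$ is normal or smooth, then so is each $X_j$, since $Y\to X_j$ is faithfully flat.

\begin{lemma}\label{vanish}
Let $M\in\Pic(A)$ be ample and $P\in\Pic^0(A)$. For $i=0,1$ we have $H^i(Y,M^{-1})=0$ and $H^i(Y,P)=H^i(A,P)$. Hence $\Pic^0(A)\cong\Pic^0(Y)$, and $a$ is the Albanese map if $Y$ is a canonical model.
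\end{lemma}

\begin{proof}
An antiample line bundle on $A$ has no cohomology in degrees $\leq2$. This gives the first assertion for $X$, through the sequences $0\to F(-X)\to F\to F|_X\to0$, and then for $Y$ by \eqref{split}. So $\Pic^0(A)\to\Pic^0(Y)$ is injective, and bijective on tangent spaces.
\end{proof}

\begin{lemma}\label{rigid}
If $Y\to Y'$ is a surjective morphism of towers over $A$, then $Y'$ is one of the $X_j$. Moreover, if $k\geq1$, then $L_0|_X$ is determined by the map $a$.
\end{lemma}

\begin{proof}
The algebra of $Y'$, say $\bigoplus_{i<m'}(M_i')^{-1}|_X$, injects into \eqref{split}. There is no nonzero map $(M_i')^{-1}|_X\to M_l^{-1}|_X$ for $l>i$, so the injection is triangular. Its diagonal entries are nonzero sections of numerically trivial line bundles on $X$, hence isomorphisms. Taking $Y'=Y$ and $i=1$ gives the last assertion.

In general the image is $\sF_{m'}:=\bigoplus_{i<m'}M_i^{-1}|_X$, which must therefore be a subalgebra. If $m'=1$, then $Y'=X_0$. If $m_j<m'\leq m_{j+1}$, then $\sF_{m'}$ contains $w_0,\dots,w_j$, which generate the algebra $\sF_{m_{j+1}}$ of $X_{j+1}$. So $Y'=X_{j+1}$.
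\end{proof}

\begin{prop}\label{param}
Fix $h_0,\dots,h_{k-1}\geq2$ whose product $m$ divides $d_1$.
\begin{enumerate}
\item The members of $\sC_{\dd}$ with these degrees are the fibres of a flat family over a connected complex manifold.
\item There is a smooth $X\subset A$ of type $\frac1m\dd$, and over it there are smooth towers for every choice of the $L_j\equiv m_jX$.
\item Every member of $\sN_{\dd}$ is a limit of hypersurfaces of type $\dd$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) A Tschirnhausen transformation removes the term of degree $h_j-1$ in $w_j$ from the equation of $X_{j+1}$. The equations of $Y$ become
$$\sigma=0,\qquad Q_j:=w_j^{h_j}+\sum_{0\leq i<m_{j+1}-m_j}c_{ji}\,w^{(i)}=0\quad(0\leq j<k),$$
where $\sigma$ defines $X$ and $c_{ji}\in H^0(X,L_j^{h_j}\otimes M_i^{-1})$. The last bundle is $\equiv rX$ with $r\geq2$. Hence $c_{ji}$ lifts to $A$, since ample bundles on $A$ have no $H^1$.

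The data $(A,\hol_A(X),L_0,\dots,L_{k-1})$ vary in a torus bundle over the Siegel space, and the sections $\sigma,c_{ji}$ on $A$ vary in a vector bundle over it. Remove the closed analytic subset where $\sigma=0$ or $Y$ has singularities which are not allowed. The remaining $Y$ are normal, and connected by \eqref{split}, so they are towers.

(2) A general theta divisor is smooth \cite{AnM}, and its inverse images under isogenies realize all types. Take $Q_j=w_j^{h_j}-c_j$ with $c_j\in H^0(A,L_j^{h_j})$ general. These bundles are globally generated, so Bertini's theorem applies at each step.

(3) Let $k\geq1$. Normal type means that $L_0=\hol_A(X)$ and $L_{j+1}=L_j^{h_j}$. So we can impose, in the total space of $\bigoplus L_j$ over $A\times\CC$, the equations
\begin{equation}\label{smoothing}
\sigma=tw_0,\qquad Q_j=tw_{j+1}\quad(0\leq j\leq k-2),\qquad Q_{k-1}=0 .
\end{equation}
Give $w_j$ weight $m_j$. The parts of top weight of the last $k$ equations vanish simultaneously only at $w=0$. Hence \eqref{smoothing} is finite over $A\times\CC$. Its fibre at $t=0$ is the complete intersection $Y$, so it is flat near $t=0$. For small $t\neq0$, eliminating the $w_j$ identifies the fibre with a divisor in $|mX|$.
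\end{proof}

\section{Deformations of iterated coverings}

In this section $T$ is a smooth connected algebraic curve, and $\sY\to T$ is a flat projective morphism with integral fibres.

\begin{lemma}\label{root}
Let $S$ be an irreducible univariate covering, in $L$, of an integral scheme $V$. Then $S=\mu V'$, where $V'$ is an integral univariate covering of $V$ in $L$. If $V'$ has degree $h\geq1$, its normal bundle is $L^h$.
\end{lemma}

\begin{proof}
Over $\CC(V)$ the equation of $S$ is $q^\mu$, with $q$ monic and irreducible. Comparing coefficients from the top down expresses those of $q$ as polynomials over $\QQ$ in those of $q^\mu$. So they are regular. The divisor $V'=\{q=0\}$ is flat over $V$ with integral generic fibre, hence integral.
\end{proof}

\begin{lemma}\label{blowup}
Let $\sZ\to T$ be flat and of finite type, and let $\Phi:\sY\to\sZ$ be a finite $T$-morphism whose image $\Sigma$ is a Cartier divisor. Let $s\in T$, and assume that $\Sigma_s=\mu V$, where $V$ is an integral Cartier divisor in $Z_s$ with normal bundle $N$.

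Then $\sY\to\Sigma$ factors into finite surjections $\sY\to\Sigma^+\to\Sigma$, where $\Sigma^+$ is integral and equals $\Sigma$ over $T\setminus\{s\}$, and where $\Sigma^+_s$ is obtained from $V$ by a sequence of integral univariate coverings. Each covering is taken in $N^e$, where $e$ is the product of the degrees of the preceding ones.
\end{lemma}

\begin{proof}
If $\mu=1$, take $\Sigma^+=\Sigma$. Let $\mu>1$. The ideal $I$ of $V$ in $\sZ$ is locally generated by a regular sequence $t,\sigma$, where $t$ is a parameter at $s$. Let $\sZ'\to\sZ$ be the affine blow-up obtained by adjoining $I/t$. It is given locally by $\sigma=tu$ in $\sZ\times\mathbb A^1$, is flat over $T$, and equals $\sZ$ away from $s$. Its fibre $Z'_s$ is an $\mathbb A^1$-bundle over $V$. The coordinate $u$ changes by $u\mapsto gu+b$, where the $g$ are transition functions of $N$.

Since $Y_s$ is reduced, $t$ divides $\Phi^*\sigma$. So $\Phi$ lifts to a finite map $\sY\to\sZ'$, whose image $\Sigma'$ is finite and birational over $\Sigma$.

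Near a point of $V$, choose an equation $F$ of $\Sigma$ which is congruent to $\sigma^\mu$ modulo $t$. Let $\nu\leq\mu$ be maximal with $F\in I^\nu$. Then $F/t^\nu$ is regular on $\sZ'$, and restricts on $Z'_s$ to a nonzero polynomial $R(u)$ of degree at most $\nu$. As $Z'_s$ is integral, $\{F/t^\nu=0\}$ is flat over $T$, hence equal to $\Sigma'$. By the projection formula $[\Sigma'_s]$ pushes forward to $[\Sigma_s]=\mu[V]$. Thus $\deg R=\mu=\nu$, and $R$ is monic because $F$ reduces to $\sigma^\mu$.

In each chart, move the origin of $u$ to the barycentre of the roots of $R$. The coordinate changes become $u\mapsto gu$. So $Z_s'$ is the total space of $N$, and $\Sigma'_s$ is a univariate covering of $V$ in $N$. It is irreducible, being the image of $Y_s$. By Lemma \ref{root} it equals $\mu'V'$, where $V'$ is an integral univariate covering of some degree $h$, with normal bundle $N^h$.

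We may therefore repeat the construction with $(\sZ',\Sigma',V')$, discarding coverings of degree one. Since $\sigma$ vanishes on $\Sigma'_s$ but not on $\Sigma_s$, the inclusion $\hol_\Sigma\subset\hol_{\Sigma'}$ is strict. All these sheaves lie in the coherent sheaf $\Phi_*\hol_{\sY}$, so we reach multiplicity one in finitely many steps.
\end{proof}

\begin{thm}\label{family}
Assume that all fibres of $\sY\to T$ are canonical models, and that one fibre $Y_0$ is a tower of type $\dd$. Then all fibres are towers of type $\dd$. If $Y_0$ is a hypersurface, then all fibres are of normal type.
\end{thm}

\begin{proof}
We may replace $T$ by a finite covering at any time, so we assume that $\sY\to T$ has a section. The fibres are normal and have constant irregularity (for $n=2$, by simultaneous resolution). Hence $\Pic^0(\sY/T)$ is an Abelian scheme, and we have the relative Albanese map $\Phi:\sY\to\sA$ to its dual; see \cite{Kl}. By Lemma \ref{vanish}, $\Phi_0$ is the structure map of the tower $Y_0=X_k\to\dots\to X_0=X$.

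The divisor $D=\Phi_*[\sY]$ has fibres $D_t=\Phi_*[Y_t]$, which are ample of type $\dd$ since $D_0$ is. The relation $K_{Y_t}\equiv\Phi^*D_t$ holds for $t=0$, hence for all $t$. So $\Phi$ is finite.

Call a \emph{stage} a factorization $\sY\xrightarrow{f}\sV\xrightarrow{p}\sA$ of $\Phi$ in which $\sV$ is integral, $f$ is finite and surjective, and every fibre $V_t\to A_t$ is a tower. We look for a stage with $\sV=\sY$.

\smallskip
\emph{Step 1: a first stage.} The divisor $\Phi(\sY)\subset\sA$ has irreducible fibres, of which finitely many are nonreduced. Applying Lemma \ref{blowup} at each of these, and gluing, we get a stage all of whose fibres are of normal type.

For any stage, Lemma \ref{rigid} shows that $V_0=X_j$ for some $j$. Then $V_0$ is normal, and hence so is the general fibre of $\sV$. All fibres being reduced, $\sV$ is normal by Serre's criterion. If $j=k$, then $f$ has degree one and is an isomorphism. This settles the case where $Y_0$ is a hypersurface. It remains to construct, when $j<k$, a stage for which $\deg f$ is smaller.

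\smallskip
\emph{Step 2: extending $w_j$.} The map $f_0:Y_0\to X_j$ is flat, so $f$ is flat over a neighbourhood of $0\in T$. There we write $f_*\hol_{\sY}=\hol_{\sV}\oplus\sE$, where $\sE$ is the kernel of the trace. We have
$$\sE|_{V_0}\cong L_j^{-1}\oplus G,$$
where $G$ is a sum of line bundles from $A_0$ which are $\equiv-rm_jX$ with $r\geq2$. Lemma \ref{vanish} gives
$$\Ext^1(L_j^{-1},G)=H^1(X_j,L_j\otimes G)=0.$$
This is the obstruction space of the relative Quot scheme of $\sE$ at the quotient $G$, so that scheme is smooth over $T$ at this point \cite[Proposition 2.2.7]{HL}. After a base change, $L_j^{-1}$ therefore extends to a line subbundle $\Lambda^{-1}\subset\sE$ over a neighbourhood of $0$. This inclusion is a nonzero section $w$ of $f^*\Lambda$ with trace zero.

Let $E=p_*[\sV]$, a divisor on $\sA$ with $E_0=m_jX\equiv L_j$. By Lemma \ref{vanish}, the map $\Pic^0(\sA/T)\to\Pic(\sV/T)$ is an open immersion on each fibre. Its source is flat over $T$, so it is an open immersion. Hence $\Lambda(-E)$ is given near $0$ by a section of $\Pic^0(\sA/T)$, which extends to all of $T$ by properness. We obtain $\sL\in\Pic(\sA)$ with $p^*\sL\cong\Lambda$ near $0$, and $\sL_t\equiv E_t$ for every $t$. After twisting $\sL$ by a divisor on $T$, the section $w$ extends to a regular section of $\Phi^*\sL$ on all of $\sY$.

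\smallskip
\emph{Step 3: the next stage.} The section $w$ maps $\sY$ finitely to the total space $\sZ$ of $p^*\sL$. As $\sV$ is normal, the minimal polynomial of $w$ over $\CC(\sV)$ has regular coefficients, and it defines the image $\Sigma$. Its degree is at least $2$, because $w$ is nonzero and has trace zero.

Each fibre $\Sigma_s$ is an irreducible univariate covering of $V_s$ in $\sL_s\equiv p_*[V_s]$. By Lemma \ref{root}, $\Sigma_s=\mu V'$, where $V'$ is again a tower. Its normal bundle $\sL_s^h$ is numerically equivalent to the push-forward of $[V']$ to $A_s$. So the coverings of $V'$ produced by Lemma \ref{blowup} are towers too. Applying that lemma at the finitely many nonreduced fibres of $\Sigma$, we obtain a stage for which $\deg f$ is at most half as large.
\end{proof}

\section{Proof of the main theorem \ref{main}}

For each Hilbert polynomial, $\fM$ is the geometric quotient, by a connected group, of a locally closed subscheme of a Hilbert scheme \cite{Gi,Vi}. Any two points of an irreducible variety lie on an irreducible curve. So any two points of an irreducible component of $\fM$ are fibres of a family as in Theorem \ref{family}.

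\smallskip
(1) By Proposition \ref{param}, the hypersurfaces in $\sN_{\dd}$ have irreducible Zariski closure, and this closure contains $\sN_{\dd}$. By Theorem \ref{family}, an irreducible component of $\fM$ containing it is contained in $\sN_{\dd}$.

\smallskip
(2) By Theorem \ref{family}, every irreducible component which meets $\sC_{\dd}$ is contained in it. So $\sC_{\dd}$ is open and closed. By Proposition \ref{param}, it is a union of connected sets, each of which meets $\sN_{\dd}$.

\smallskip
(3) The degree $m$ of a tower divides $d_1$. So if $d_1=1$, all towers of type $\dd$ are hypersurfaces. If $d_1>1$, take a smooth $X'\subset A$ of type $\frac1{d_1}\dd$ and a nontrivial $P\in\Pic^0(A)$. Let $Y$ be a smooth cyclic covering of $X'$ of degree $d_1$ in $L_0=P(X')$, as in Proposition \ref{param}(2). Then $Y\in\sC_{\dd}$. By Lemmas \ref{vanish} and \ref{rigid}, $X'$ and $L_0|_{X'}$ are intrinsic to $Y$, and $L_0|_{X'}\not\cong\hol_{X'}(X')$. Hence $Y\notin\sN_{\dd}$.

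\smallskip
(4) By Proposition \ref{prel}, passing to the canonical model defines a map $c:\sT\to\fM$. It is continuous: $\sT$ is locally a quotient of the base of a Kuranishi family \cite{Ca}, and the canonical models of the fibres form a flat family over the reduced base (for $n=2$, by the invariance of plurigenera). If $n=2$ and $c(Y)\in\sC_{\dd}$, then $K_Y^2=K_X^2=K_{c(Y)}^2$, so $Y$ is the minimal resolution of $c(Y)$.

By (2), $c$ maps the connected component of $X$ into $\sC_{\dd}$. It maps onto $\sC_{\dd}$, because markings can be transported along smooth families. For $n=2$ we use here that a family of surfaces with rational double points has a simultaneous resolution, locally and after a finite base change \cite[Theorem 4.28]{KM}.

Let $\sH$ be the connected component through $X$ of the locus of smooth hypersurfaces in $\sT$. A small deformation of a smooth hypersurface is embedded by its Albanese map. So the Kuranishi family, with reduced base, is induced from the family of Proposition \ref{param}(1) with $k=0$. It is universal, so its base is a retract of a smooth germ, hence smooth. Thus $\sH$ is open and irreducible, and $\overline{\sH}$ is the irreducible component through $X$.

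By continuity, $c(\overline{\sH})\subset\sN_{\dd}$. Conversely, by (1), every member of $\sN_{\dd}$ is the central fibre of a family over a disc whose other fibres are smooth hypersurfaces. These are joined to $X$ through smooth hypersurfaces, by Proposition \ref{param}(1). Transporting the marking as before gives $c(\overline{\sH})=\sN_{\dd}$.

\smallskip
(5) By Theorem \ref{d1}, $Y$ is a member of $\sN_{\dd}$, or the minimal resolution of one. By (4), it is biholomorphic to a manifold parametrized by $\overline{\sH}$, so the two points of $\sT$ differ by a change of marking. \qed

\section{Final remarks and a question}

\begin{remark}
The statement of \cite{CL2} which fails is the local completeness in its Theorem 3.3. In the proof given there, the sections of $\hol_X(X)$ which do not lift to $A$ are removed by Tschirnhausen transformations. This is possible in the equations $Q_j$, but not in the equation $\sigma$. There these sections translate $X$ while $L_0$ stays fixed, which produces the twisted coverings.

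The failure can be checked by counting moduli. For $\dd=(2,2,2)$, the hypersurfaces depend on $6+7=13$ parameters. The double coverings of a smooth theta divisor in a bundle $L_0\equiv\Theta$ depend on $6+3+6=15$ parameters, for the theta divisor, the bundle and the branch curve respectively. By \eqref{smoothing}, the two families meet along the $12$-dimensional locus $L_0=\hol(\Theta)$. The picture resembles Horikawa's two components for numerical quintics \cite{Ho}.
\end{remark}

\begin{remark}\label{marking}
For $d_1=1$ and $n\geq3$, the connected component of $\sT$ through $X$ is $\sH$, so it is literally irreducible. But markings cannot be ignored in general.

First, for $n$ even, the conjugate complex structure on $X$ is a hypersurface of the same type, with the same orientation and the opposite first Chern class. So it lies in another connected component of $\sT$.

Second, a connected component of $\sT$ is reducible for $n=2$ and $\dd=(1,1,2)$. A hypersurface of this type belongs to the pencil spanned by the even functions $\theta[0,0]$ and $\theta[e_3/2,0]$ on $\CC^3/(\ZZ^2\oplus2\ZZ+\tau\ZZ^3)$. The involution $\iota=-1$ is the only map $z\mapsto z_0-z$ preserving each member of the pencil. So its action on $H^2$ is constant along each component of the locus of smooth hypersurfaces in $\sT$.

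Choose $\tau$ hyperelliptic, with the node of the theta divisor at $e_3/2$. Then $\{\theta[0,0]=0\}$ has exactly two nodes $\pm e_3/2$, which $\iota$ exchanges. Take a simultaneous resolution of a smoothing, and flop one of the two exceptional curves. The central fibre is unchanged, while the marking of the nearby fibres changes by the reflection in one vanishing cycle \cite{BR}. This reflection does not commute with $\iota^*$. So the central fibre lies on two irreducible components of $\sT$.
\end{remark}

We do not know whether every K\"ahler structure on the manifold underlying a smooth ample hypersurface is a tower, or the minimal resolution of one. This is the form which the first question at the end of \cite{CL2} now takes.

\end{document}
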